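\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[colorlinks=true]{hyperref}

\def\vec{\boldsymbol}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\vec 1}
\newcommand{\plog}{\log^{O(1)}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Example}[theorem]{Example}
\newtheorem{Remark}[theorem]{Remark}

\begin{document}

\title{Nearly linear tuning of multiparametric\\ combinatorial samplers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multiparametric Boltzmann sampler has to be tuned before use, so that its
parameters take prescribed expected values. Bendkowski, Bodini and Dovgal gave
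the bound $O(L^{3.5}\log\frac1\varepsilon)$ for specifications of length $L$,
and general-purpose convex solvers have since lowered the exponent to $9/4$. We
give a randomised algorithm which tunes $k$ parameters in $kL+k^3$ arithmetic
operations, up to polylogarithmic factors. For any fixed number of parameters
this is nearly linear, hence optimal up to such factors. The algorithm covers
ordinary and singular tuning of rational, algebraic, labelled and truncated
Pólya specifications, without strong connectivity. Its main ingredient is a
nearly linear solver for nonnegative linear systems which finds every
coordinate with small relative error, even when the coordinates differ by
exponential factors.
\end{abstract}

\maketitle

\section{Introduction}

Large random combinatorial structures serve as test inputs for software, as null
models in genomics and as configurations in statistical physics. The class of
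interest is usually given by a recursive specification. One then asks for
samples which are uniform among structures of equal composition and which
contain, on average, prescribed numbers of atoms of several kinds.

The recursive method~\cite{NW78,FZV94} draws its random choices from tables of
counting coefficients. The Boltzmann samplers of Duchon, Flajolet, Louchard and
Schaeffer~\cite{DFLS04} replace these tables by the values of generating
functions at a single point. Two numerical tasks remain. The first is to
evaluate the functions, for which Pivoteau, Salvy and Soria~\cite{PSS12}
developed a Newton iteration. The second, called \emph{tuning}, is to choose the
point. Bodini and Ponty~\cite{BP10} gave a locally convergent method.
Bendkowski, Bodini and Dovgal~\cite{BBD18} recognised tuning as a convex
programme, and their main theorem bounds its cost by
$O(L^{3.5}\log\frac1\varepsilon)$ for description length $L$ and precision
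$\varepsilon$. The extended version~\cite{BBD22} treats further constructions
and analyses the barriers in detail.

Convex optimisation has become faster since then. The tuning programme splits
into constraints of bounded dimension, so the method of Lee, Song and
Zhang~\cite{LSZ19} applies to it. With the recently announced bounds for square
and rectangular matrix multiplication~\cite{Ope26,Uzn26}, its exponent is $9/4$;
see also~\cite{LP26} for linear programmes. Methods of this kind maintain a
dense inverse and need at least quadratic time, even for a single parameter. A
subquadratic method is available for sums of convex functions of two
variables~\cite{TS26}, but a union or a product of classes links three.

The obstacle is already visible in one evaluation of a rational specification,
which amounts to a sparse system $\vec x=A\vec x+\vec b$ with nonnegative
coefficients. Building on directed Laplacian solvers~\cite{CKK18}, Ahmadinejad,
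Jambulapati, Saberi and Sidford~\cite{AJSS19} solve such systems in nearly
linear time, multiplied by powers of the logarithms of the condition number and
of the inverse additive error. However, a chain of $L$ equations
$Y_i=zY_{i+1}$ already produces values spread over a factor $z^{L}$. Branching
probabilities are quotients of such values, so these logarithms can be of order
$L$. Coordinatewise relative accuracy was studied by Ghadiri, Nguyen and
Yang~\cite{GNY25}, and obtained in almost linear time for \emph{symmetric}
diagonally dominant M-matrices by Farfan, Ghadiri and Yang~\cite{FGY25}.
Jacobians of specifications are in general neither symmetric nor diagonally
dominant.

In this paper we remove the obstacle and tune $k$ parameters in
\[
  (kL+k^3)\,\plog(\Lambda/\varepsilon)
\]
operations. Here $\Lambda$ bounds $L$, the expected sizes of the generated
structures and the logarithms of the weights. The precision refers to the
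expectations themselves. The bound is nearly linear when $k$ is
polylogarithmic, subquadratic for $k\le L^{2/3-\delta}$, and below $L^{9/4}$ for
$k\le L^{3/4-\delta}$, for any fixed $\delta>0$.

We treat a nonnegative linear system as a shortest path problem in which the sum
over all walks replaces the best walk. Accordingly, we adapt the scaling
recursion of Bernstein, Nanongkai and Wulff-Nilsen~\cite{BNW22} for negative
edge lengths, in the form with overlapping clusters due to Haeupler, Jiang and
Saranurak~\cite{HJS25} and to Li~\cite{Li25}. Our clusters are found with the
prefix search of~\cite{ABC24} and the random ordering of~\cite{CKR05}. Combining
a decreasing threshold with clusters of small diameter is the approach
of~\cite{GNY25,FGY25}. The analysis of Newton's iteration follows Esparza,
Kiefer and Luttenberger~\cite{EKL10} and Etessami, Stewart and
Yannakakis~\cite{ESY12}.

In \S~\ref{sec:principles} we fix the setting, and in \S~\ref{sec:tuning} we
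state the results. In \S~\ref{sec:applications} we specialise them to three
families of specifications. The proofs occupy the two appendices.

\section{Boltzmann principles}\label{sec:principles}

\subsection{Specifications in normal form.}
We work with the equations which the symbolic method~\cite{FS09} attaches to a
specification with atoms $z_1,\dots,z_k$.

\begin{Definition}{(Normal form)}
A \emph{system of length $L$} is a list $\vec Y=\vec\Phi(\vec Y,\vec z)$ of $L$
equations, each with a right-hand side of one of the forms
\[
  a z_j^{p},\qquad Y_j,\qquad Y_j+Y_l,\qquad Y_jY_l,\qquad
  \exp(Y_j),\qquad \log\frac1{1-Y_j},
\]
where $a>0$ and $p\in\{0,1,2,\dots\}$. Every atom occurs, every unknown occurs
at most twice on the right, and every class is nonempty. The class to be sampled
is $Y_1$.
\end{Definition}

A specification built from unions, products, sequences, and labelled sets and
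cycles reaches this form with a constant factor increase in length. One names
the subexpressions, writes a sequence as $Y=1+AY$, discards empty classes, and
distributes frequently used unknowns through copies $Y_i=Y_j$. Pólya operators
are discussed in \S~\ref{sec:polya}.

\begin{Example}
Motzkin trees of height at most $h$, with $u$ marking leaves, are given by
$M_0=uz$ and $M_i=uz+zM_{i-1}+zM_{i-1}^2$ for $1\le i\le h$. Here $k=2$ and
$L=\Theta(h)$. Structural constraints of this kind lengthen a specification
without adding parameters.
\end{Example}

A \emph{derivation tree} of class $i$ is a finite plane tree obtained by
expanding the equations from $Y_i$. A monomial gives a leaf of weight $a$
carrying $p$ atoms of type $j$. A copy has one child, a union has one child
chosen from its two summands, and a product has two children. An exponential has
any number $d\ge0$ of children and weight $1/d!$. A logarithm has $d\ge1$
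children and weight $1/d$. We write $w(\tau)$ for the product of the weights in
a tree $\tau$, $|\tau|$ for its number of nodes, and $\vec N(\tau)$ for its
vector of atom counts.

\subsection{Multiparametric Boltzmann distributions.}
Put $\vec z=e^{\vec\xi}$ and let an auxiliary variable $s$ mark nodes:
\[
  Y_i(\vec\xi,s)=\sum_{\tau\text{ of class }i}
  w(\tau)\,e^{\vec\xi^\top\vec N(\tau)+s|\tau|}\in(0,\infty].
\]
If the sum is finite, its normalised terms form the Boltzmann distribution of
class $i$, with expectation $\E_i$. We omit $s$ when it is zero. Inequalities
between vectors or matrices are entrywise.

Throughout, $\vec\nu$ is the target vector, $0<\varepsilon<1$, and $\Lambda\ge3$
is a given number which bounds $L$, $\|\vec\nu\|_1$, and all the values $p$ and
$|\log a|$ in the system.

\begin{Definition}{(Regular points)}
The \emph{mean size} at $(\vec\xi,s)$ is $\max_i\E_i|\tau|$, taken to be
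infinite if some $Y_i$ diverges. For $T\ge\Lambda$, the point is
\emph{$T$-regular} if $\|\vec\xi\|_\infty$, $|s|$ and the mean size are at most
$T$.
\end{Definition}

\begin{proposition}\label{prop:basic}
The vector $\vec Y(\vec\xi,s)$ is a fixed point of
$e^s\vec\Phi(\cdot,e^{\vec\xi})$, and it lies below every $\vec x\ge0$ with
$e^s\vec\Phi(\vec x,e^{\vec\xi})\le\vec x$. Each $\log Y_i$ is convex. With
expectations taken at $(\vec\xi,s)$, and whenever the terms are finite,
\begin{equation}\label{eq:jensen}
  \log Y_i(\vec\xi',s')\ge\log Y_i(\vec\xi,s)
  +(\vec\xi'-\vec\xi)^\top\E_i\vec N+(s'-s)\,\E_i|\tau|.
\end{equation}
If $r>0$ and $Y_i(\vec\xi,s+r)<\infty$, then
\begin{equation}\label{eq:slope}
  \E_i|\tau|\le\bigl(\log Y_i(\vec\xi,s+r)-\log Y_i(\vec\xi,s)\bigr)/r.
\end{equation}
If class $i$ has a tree with at most $\Lambda$ nodes, then
\begin{equation}\label{eq:lower}
  \log Y_i(\vec\xi,s)\ge-\Lambda|s|-\Lambda^2(1+\|\vec\xi\|_\infty).
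\end{equation}
\end{proposition}

Indeed, iterating the equations from zero enumerates trees by height. Convexity
is Hölder's inequality, and \eqref{eq:jensen} and \eqref{eq:slope} are Jensen's.
For~\eqref{eq:lower}, keep only a smallest tree; in it, exponentials have no
children and logarithms have one.

\section{Tuning in nearly linear time}\label{sec:tuning}

As in~\cite{BBD18}, we count arithmetic operations on real numbers. Comparisons,
exponentials, logarithms and random choices have unit cost. All algorithms are
Monte Carlo: a bound containing $\plog X$ comes with failure probability at most
$X^{-c}$, for any fixed $c$. Implied constants do not depend on the system.

We begin with linear systems. The statement involves no condition number, and
the matrix need not be symmetric, irreducible or diagonally dominant.

\begin{theorem}\label{thm:linear}
Let $A\ge0$ be an $m\times m$ matrix with at most two nonzero entries in each
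row and column. Let $\Lambda\ge\max(m,3)$ be such that the entries of $A$ are at
most $e^\Lambda$ and its spectral radius is at most $e^{-1/\Lambda}$. Given
$\vec b\ge0$, one can compute in $m\plog\Lambda$ operations a vector $\vec x$
with
\[
  (1-1/\Lambda)(I-A)^{-1}\vec b\le\vec x\le(I-A)^{-1}\vec b .
\]
\end{theorem}

Logarithmically many such systems give a Boltzmann oracle.

\begin{theorem}\label{thm:oracle}
Given $T$, a $T$-regular point and an index $j$, one can compute in
$L\plog(T/\varepsilon)$ operations all the values $Y_i$, from below and with
relative error $\varepsilon$, together with all the numbers $\E_i|\tau|$ and the
vector $\E_j\vec N$, with additive error $\varepsilon$.
\end{theorem}

The two convex programmes of~\cite{BBD18} have the common form
\begin{equation}\label{eq:programme}
\begin{cases}
  \alpha c_1-\vec\nu^\top\vec\xi\to\min_{\vec\xi,\vec c},\\
  \log\vec\Phi(e^{\vec c},e^{\vec\xi})\le\vec c .
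\end{cases}
\end{equation}
Ordinary tuning is the case $\alpha=1$. Singular tuning is the case $\alpha=0$,
where $\vec\nu$ lists the target frequencies and equals $1$ at the size
variable. By Proposition~\ref{prop:basic}, the best feasible $\vec c$ for a
given $\vec\xi$ is $\log\vec Y(\vec\xi)$.

\begin{theorem}\label{thm:programme}
Let $\alpha\in\{0,1\}$ and $M\ge\Lambda$, and suppose that some vector
$\vec\xi^0$, not necessarily known, is $\Lambda$-regular. In
$(kL+k^3)\plog(M/\varepsilon)$ operations one can compute an
$(M/\varepsilon)^{O(1)}$-regular vector $\vec\xi$ such that
$\|\vec\xi\|_\infty\le\Lambda+1$ and
\[
  \alpha\log Y_1(\vec\xi)-\vec\nu^\top\vec\xi
  \le\alpha c'_1-\vec\nu^\top\vec\xi'+\varepsilon
\]
for all feasible points $(\vec\xi',\vec c')$ of~\eqref{eq:programme} with
$\|\vec\xi'\|_\infty\le\Lambda$ and $\max_ic'_i\le M$.
\end{theorem}

Our main theorem controls the expectations and the output distribution.

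\begin{theorem}\label{thm:main}
Suppose that $\E_1\vec N=\vec\nu$ at some $\Lambda$-regular vector
$\vec\xi^\ast$. Given the system, $\vec\nu$, $\Lambda$ and $\varepsilon$, one
can compute in
\[
  (kL+k^3)\,\plog(\Lambda/\varepsilon)
\]
operations a vector $\vec z$ at which all the generating functions converge and
$\|\E_1\vec N-\vec\nu\|_1\le\varepsilon$, together with their values to relative
error $\varepsilon$. The Boltzmann distributions of class $1$ at $\vec z$ and at
$e^{\vec\xi^\ast}$ are within total variation distance $\varepsilon$.
\end{theorem}

\begin{Remark}
The existence of an exact tuning vector is also assumed in~\cite{BBD18}. The
number $\Lambda$ quantifies this assumption; interior-point bounds likewise
contain the logarithm of the magnitude of a solution, which~\cite{BBD18} leaves
implicit. The weights enter our bound only through $\log|\log z_j^\ast|$. If
class $i$ occurs in the output with probability $\pi_i>0$, then
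$\E_i|\tau|\le\E_1|\tau|/\pi_i$, as one sees by stopping the sampler at its
first call to that class. Theorem~\ref{thm:cf} below makes no assumption about
an exact solution.
\end{Remark}

\begin{Remark}
The dependence on $L$ is optimal up to logarithmic factors, since the system
must be read. One would like the bound $kL$ for every $k\le L$, and we obtain it
only for $k=O(\sqrt L)$. The term $k^3$ is the overhead of a cutting-plane
method, and beyond $k=L^{3/4}$ general-purpose solvers remain faster. Moreover,
$\log\frac1\varepsilon$ appears here to a constant power, whereas it appears
linearly in~\cite{BBD18}.
\end{Remark}

\section{Applications}\label{sec:applications}

\subsection{Context-free grammars with arbitrary targets.}
Call a system \emph{context-free} if it has no exponentials or logarithms and
all its coefficients $a$ equal $1$. A target on the boundary of the attainable
region may have no exact tuning vector. It can still be handled, with a running
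time which depends only on combinatorial data.

\begin{theorem}\label{thm:cf}
Consider a context-free system in which
\begin{enumerate}
\item[(A)] every derivation tree satisfies
  $|\tau|\le\Lambda(1+\|\vec N(\tau)\|_1)$;
\item[(B)] every class occurs in a tree of class $1$ with at most $\Lambda$
  nodes.
\end{enumerate}
Let $\vec\nu$ lie in the closed convex hull of the vectors $\vec N(\tau)$, for
$\tau$ of class $1$. In $(kL+k^3)\plog(\Lambda/\varepsilon)$ operations one can
compute a vector which minimises $\log Y_1(\vec\xi)-{\vec\nu'}^\top\vec\xi$ over
$\mathbb R^k$ up to $\varepsilon$, for some $\vec\nu'$ with
$\|\vec\nu'-\vec\nu\|_1\le\varepsilon$.
\end{theorem}

\subsection{Automata and tilings.}
Take a rational specification with exponents written in unary, with no useless
states, and in which every cycle emits an atom. Its derivation trees are paths
with leaves attached. A path emits an atom at least every $L$ steps, and a
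shortest accepting path through a given class has $O(L)$ steps. Hence (A) and
(B) hold with the bound $O(L)$, and Theorem~\ref{thm:cf} takes
\[
  (kL+k^3)\,\plog\bigl((L+n)/\varepsilon\bigr)
\]
operations for every attainable target of total size $n=\|\vec\nu\|_1$. The
tiling automaton of~\cite{BBD18} has $126$ tile types and some $28\,000$
transitions, and so lies in the range $k^2\le L$. Our result is asymptotic, and
we make no claim about practical speed at that size.

\subsection{Pólya structures.}\label{sec:polya}
Following~\cite{BBD18}, we truncate the sums which define unlabelled multisets
and cycles. Keeping the substitutions $\vec z^j$ for $j\le d$ takes $d$ copies
of the specification, and in the $j$-th copy each sum has $\lfloor d/j\rfloor$
terms. A specification of length $L_0$ thus becomes a system of length
$O(L_0d\log 2d)$ in the same $k$ atoms, to which Theorems~\ref{thm:programme}
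and~\ref{thm:main} apply. The cost is nearly linear in the truncation order. The
guarantees refer to the truncated system.

\begin{thebibliography}{AJSS19}

\bibitem[AJSS19]{AJSS19} A.~Ahmadinejad, A.~Jambulapati, A.~Saberi and
A.~Sidford. Perron--Frobenius theory in nearly linear time: positive
eigenvectors, M-matrices, graph kernels, and other applications. \emph{SODA},
2019.

\bibitem[ABC+24]{ABC24} V.~Ashvinkumar, A.~Bernstein, N.~Cao, C.~Grunau,
B.~Haeupler, Y.~Jiang, D.~Nanongkai and H.-H.~Su. Parallel, distributed, and
quantum exact single-source shortest paths with negative edge weights.
\emph{ESA}, 2024.

\bibitem[BBD18]{BBD18} M.~Bendkowski, O.~Bodini and S.~Dovgal. Polynomial tuning
of multiparametric combinatorial samplers. \emph{ANALCO}, 2018.
arXiv:1708.01212.

\bibitem[BBD22]{BBD22} M.~Bendkowski, O.~Bodini and S.~Dovgal. Tuning as convex
optimisation: a polynomial tuner for multi-parametric combinatorial samplers.
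\emph{Combin. Probab. Comput.} 31, 2022. arXiv:2002.12771.

\bibitem[BNW22]{BNW22} A.~Bernstein, D.~Nanongkai and C.~Wulff-Nilsen.
Negative-weight single-source shortest paths in near-linear time. \emph{FOCS},
2022.

\bibitem[BP10]{BP10} O.~Bodini and Y.~Ponty. Multi-dimensional Boltzmann
sampling of languages. \emph{AofA}, 2010.

\bibitem[CKR05]{CKR05} G.~Calinescu, H.~Karloff and Y.~Rabani. Approximation
algorithms for the 0-extension problem. \emph{SIAM J. Comput.} 34, 2005.

\bibitem[CKK+18]{CKK18} M.~B.~Cohen, J.~Kelner, R.~Kyng, J.~Peebles, R.~Peng,
A.~B.~Rao and A.~Sidford. Solving directed Laplacian systems in nearly-linear
time through sparse LU factorizations. \emph{FOCS}, 2018.

\bibitem[DFLS04]{DFLS04} P.~Duchon, P.~Flajolet, G.~Louchard and G.~Schaeffer.
Boltzmann samplers for the random generation of combinatorial structures.
\emph{Combin. Probab. Comput.} 13, 2004.

\bibitem[EKL10]{EKL10} J.~Esparza, S.~Kiefer and M.~Luttenberger. Computing the
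least fixed point of positive polynomial systems. \emph{SIAM J. Comput.} 39,
2010.

\bibitem[ESY12]{ESY12} K.~Etessami, A.~Stewart and M.~Yannakakis. Polynomial
time algorithms for multi-type branching processes and stochastic context-free
grammars. \emph{STOC}, 2012. arXiv:1201.2374.

\bibitem[FGY25]{FGY25} A.~Farfan, M.~Ghadiri and J.~Yang. Entrywise approximate
solutions for SDDM systems in almost-linear time. Preprint, 2025.

\bibitem[FS09]{FS09} P.~Flajolet and R.~Sedgewick. \emph{Analytic
Combinatorics}. Cambridge University Press, 2009.

\bibitem[FZV94]{FZV94} P.~Flajolet, P.~Zimmermann and B.~Van Cutsem. A calculus
for the random generation of labelled combinatorial structures. \emph{Theoret.
Comput. Sci.} 132, 1994.

\bibitem[GNY25]{GNY25} M.~Ghadiri, H.-A.~Nguyen and J.~Yang. Entrywise
approximation for matrix inversion and linear systems. Preprint, 2025.

\bibitem[HJS25]{HJS25} B.~Haeupler, Y.~Jiang and T.~Saranurak. Deterministic
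negative-weight shortest paths in nearly linear time via path covers. Preprint,
2025.

\bibitem[JLSW20]{JLSW20} H.~Jiang, Y.~T.~Lee, Z.~Song and S.~C.~Wong. An
improved cutting plane method for convex optimization, convex-concave games, and
its applications. \emph{STOC}, 2020.

\bibitem[LSW15]{LSW15} Y.~T.~Lee, A.~Sidford and S.~C.~Wong. A faster cutting
plane method and its implications for combinatorial and convex optimization.
\emph{FOCS}, 2015.

\bibitem[LSZ19]{LSZ19} Y.~T.~Lee, Z.~Song and Q.~Zhang. Solving empirical risk
minimization in the current matrix multiplication time. \emph{COLT}, 2019.
arXiv:1905.04447.

\bibitem[Li25]{Li25} J.~Li. Deterministic padded decompositions and
negative-weight shortest paths. Preprint, 2025.

\bibitem[LP26]{LP26} \emph{Solving linear programs in truly matrix
multiplication time}. arXiv:2612.24403, 2026.

\bibitem[NW78]{NW78} A.~Nijenhuis and H.~S.~Wilf. \emph{Combinatorial
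Algorithms}. Academic Press, second edition, 1978.

\bibitem[Ope26]{Ope26} OpenAI. An upper bound of 9/4 for the matrix
multiplication exponent. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem[PSS12]{PSS12} C.~Pivoteau, B.~Salvy and M.~Soria. Algorithms for
combinatorial structures: well-founded systems and Newton iterations.
\emph{J. Combin. Theory Ser. A} 119, 2012.

\bibitem[TS26]{TS26} \emph{Two-sparse finite-sum optimization}.
arXiv:2612.06765, 2026.

\bibitem[Uzn26]{Uzn26} P.~Uznański. Rectangular matrix multiplication from
polynomial products. arXiv:2610.10494, 2026.

\end{thebibliography}

\appendix

\section{Nonnegative linear systems: proofs and algorithms}

In this appendix all matrices are nonnegative, have spectral radius $\rho<1$,
and have at most two nonzero entries in each row and column.

\subsection{Walks and schedules.}
Let $A$ be indexed by $V$. A \emph{walk} $(v_0,\dots,v_\ell)$, $\ell\ge0$, has
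weight $\prod_tA(v_{t-1},v_t)$. The entry $G(u,v)$ of $G=(I-A)^{-1}$ is the
total weight of the walks from $u$ to $v$. For $W\subseteq V$ we write $A_W$ for
the principal submatrix and $G_W=(I-A_W)^{-1}$. We use two inequalities
repeatedly:
\begin{equation}\label{eq:green}
  G(u,v)\,G(v,v')\le G(v,v)\,G(u,v'),\qquad G(v,v)\le\frac1{1-\rho}.
\end{equation}
For the first, $G(u,v)G(v,v')/G(v,v)$ is the weight of those walks from $u$ to
$v'$ which visit $v$. The second follows from $A^\ell(v,v)\le\rho^\ell$. Summing
the first over $v$ gives
\begin{equation}\label{eq:square}
  G^2\le(\operatorname{tr}G)\,G .
\end{equation}

For $Z\ge3$, call $A$ \emph{$Z$-tame} if the entries of $G$ sum to at most $Z$.
This implies $|V|\le Z$, and it passes to transposes and principal submatrices.
We need the following case of the M-matrix solver of~\cite{AJSS19}, which rests
on~\cite{CKK18}.

\begin{theorem}[\cite{AJSS19}]\label{thm:ajss}
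If $A$ is $Z$-tame and $0<\delta<1$, then a vector $\vec x$ with
$\|(I-A)\vec x-\vec b\|_2\le\delta\|\vec b\|_2$ can be computed with high
probability in $|V|\plog(Z/\delta)$ operations.
\end{theorem}

The error in $\vec x$ is then at most $Z\delta\|\vec b\|_2$. The residual can be
checked, so repetition makes the failure probability $Z^{-c}$ even when $V$ is
small.

\begin{Definition}{(Schedules)}
A \emph{schedule} is a list $\mathcal U=(U_1,\dots,U_p)$ of nonempty sets,
called \emph{clusters}, with union $V$. It \emph{covers} a walk
$(v_0,\dots,v_\ell)$ if there are indices $j_0\ge\dots\ge j_\ell$ with
$v_t\in U_{j_t}$ for all $t$. We write $\mathcal U^q$ for the list repeated $q$
times.
\end{Definition}

Our algorithms keep a \emph{state} $(\vec x,\vec r)$ of two nonnegative vectors,
the second of which is the \emph{residual}. To \emph{relax} a cluster $U$,
compute $\vec y=G_U\,\vec r|_U$, extended by zero. Then add $\vec y$ to
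$\vec x$, set $\vec r$ to zero on $U$, and add $A\vec y$ to $\vec r$ outside
$U$. This is a linear map with nonnegative coefficients. It replaces $\vec r$ by
$\vec r-(I-A)\vec y$, so it preserves $\vec x+G\vec r$ and does not increase
$G\vec r$.

\begin{lemma}\label{lem:sweep}
Start from $(0,\vec b)$ and relax $U_1,\dots,U_p$ in order. Give each walk the
value of its weight times $\vec b$ at its last vertex. Then the final $x(v)$ is
the total value of the covered walks from $v$, and the final $r(v)$ is at most
the total value of the uncovered ones.
\end{lemma}

\begin{proof}
Suppose that the claim on $\vec x$ holds for $U_1,\dots,U_j$. Every suffix of a
covered walk is covered. Hence $\vec r=\vec b+A\vec x-\vec x$ counts the
uncovered walks all of whose proper suffixes are covered. Each uncovered walk
has exactly one suffix of this kind, say $(v_t,\dots,v_\ell)$. It becomes
covered when $U_{j+1}$ is appended if and only if $v_0,\dots,v_t\in U_{j+1}$.
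These are the walks counted by $G_{U_{j+1}}\vec r|_{U_{j+1}}$, which completes
the induction. Finally, $\vec r\le G\vec r=G\vec b-\vec x$.
\end{proof}

\subsection{Construction of a schedule.}
Let $A$ be $Z$-tame and $\kappa\ge4Z$. For $X\subseteq W\subseteq V$ define the
forward ball
\[
  B_j(X)=\{v\in W: G_W(t,v)\ge\kappa^{-j}\text{ for some }t\in X\}.
\]
Backward balls are the forward balls of $A^\top$. A \emph{ball query} on $W$
returns a set $D_j(X)$ with
\[
  B_j(X)\subseteq D_j(X)\subseteq B_{j+1}(X),
\]
or its backward analogue. To answer it, approximate $G_W^\top\one_X$ and keep the
coordinates which are at least $\kappa^{-j}/2$. Since $\kappa\ge4|W|$, either
additive error $\kappa^{-j}/4$ or relative error $1/2$ is sufficient.

\begin{lemma}\label{lem:schedule}
There is a constant $C_0\ge3$ with the following property. Let $A$ be $Z$-tame,
$0<\gamma\le1$ and $\kappa\ge Z^{C_0}$. For an integer
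$h=O(\gamma^{-1}\log^2Z)$ which depends only on $Z$ and $\gamma$, one can
construct a schedule $\mathcal U$ such that
\begin{enumerate}
\item[(a)] the cluster sizes sum to at most $(1+\gamma)|V|$;
\item[(b)] $G(u,v)\ge\kappa^{-h}$ whenever $u$ and $v$ share a cluster;
\item[(c)] for every $q\ge1$, the walks not covered by $\mathcal U^q$ have total
  weight at most $\kappa^{-q/2}$.
\end{enumerate}
The construction makes ball queries with $j\le h$. The total size of the queried
sets $W$, and the number of other operations, are at most $|V|h^{O(1)}$. It
fails with probability at most $Z^{-c}$.
\end{lemma}

\begin{proof}
Let $H$ be a multiple of $3$ of order $\gamma^{-1}\log^2Z$, with a large enough
constant. Put $\beta=6(1+\log Z)/H\le1/8$ and $h=4H+3$.

A \emph{forward split} of $W$ is a pair $I=D_j(X)$, $O=D_{j+2}(X)$. It satisfies
$B_j(X)\subseteq I\subseteq O\subseteq B_{j+3}(X)$. If $u\in I$ and
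$v\in W\setminus O$, then some $t\in X$ has $G_W(t,u)\ge\kappa^{-j-1}$ and
$G_W(t,v)<\kappa^{-j-2}$. By~\eqref{eq:green},
\begin{equation}\label{eq:bad}
  G_W(u,v)\le Z/\kappa .
\end{equation}
We call the walks in $W$ from $I$ to $W\setminus O$ \emph{bad}. For a backward
split $(I',O')$, the bad walks are those in $W$ from $W\setminus O'$ to $I'$,
and \eqref{eq:bad} holds for their endpoints too.

We schedule a nonempty set $W$ of size $w$ recursively, starting from $V$. Draw
$O(\log Z)$ uniform vertices $v\in W$ and make a backward query with $X=\{v\}$
and $j=H$ for each. Call $u$ \emph{forward light} if it lies in at most $3/8$ of
the answers. By Hoeffding's inequality, with high probability every forward
light $u$ has $|B_H(u)|\le w/2$, and every other $u$ has $|B_{H+1}(u)|\ge w/4$.
Define \emph{backward light} symmetrically.

\emph{Case 1: some vertex $t$ is light in neither direction.} Form the forward
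splits with $X=\{t\}$ and $j=H+1,H+4,\dots,2H-2$. Their differences
$O\setminus I$ are disjoint, so one of them has $|O\setminus I|\le3w/H$. Choose
a backward split $(I',O')$ in the same way. Output, in this order, the schedule
of $O\setminus I'$, the single cluster $O\cap O'$, and the schedule of
$W\setminus I$.

The two recursive sets have size at most $3w/4$, and the three sizes sum to at
most $(1+\beta)w$. For $u,v\in O\cap O'$, \eqref{eq:green} gives
$G(u,v)\ge G(u,t)G(t,v)/Z\ge\kappa^{-h}$. Clusters arise only in this case, so
(b) holds.

\emph{Case 2: there is no such vertex.} Suppose that at least half of the
vertices are forward light. Otherwise at least half are backward light, and we
use the mirror image of the following step, with the output order reversed. List
the forward light vertices in uniformly random order, and let $X_i$ consist of
the first $i$ of them. Choose $j$ uniformly from $\{0,3,\dots,H-3\}$. Since
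$D_j(\emptyset)=\emptyset$ and $X_i\subseteq D_j(X_i)$, bisection finds an $i$
with
\[
  |D_j(X_{i-1})|<w/4\le|D_j(X_i)| .
\]
Put $I=D_j(X_i)$ and $O=D_{j+2}(X_i)$.

Call $v$ \emph{unstable} if the first listed $t$ with $v\in B_{j+3}(t)$ exists
and has $v\notin B_j(t)$. For every prefix $X$, all vertices of
$B_{j+3}(X)\setminus B_j(X)$ are unstable. Let $n_j$ be the number of listed $t$
with $v\in B_j(t)$. Given $j$, the vertex $v$ is unstable with probability
$1-n_j/n_{j+3}$, or $0$ if $n_{j+3}=0$. These probabilities sum over $j$ to at
most $1+\log w$: at most one nonzero term has $n_j=0$, and the others are at
most $\log(n_{j+3}/n_j)$. So with probability at least $1/2$ there are at most
$\beta w$ unstable vertices. In that event
\[
  |O\setminus I|\le\beta w,\qquad
  |O|\le|B_{j+3}(X_{i-1})|+w/2\le w/4+\beta w+w/2\le7w/8 .
\]
Repeat the trial, $O(\log Z)$ times at most, until $|O\setminus I|\le\beta w$
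and $|O|\le7w/8$. Output the schedule of $O$ followed by that of $W\setminus I$.

\emph{Size and cost.} Recursive sets shrink by a factor $7/8$, so the depth is
$O(\log Z)$. Each level multiplies the total size of the clusters and pending
sets by at most $1+\beta$. This gives (a) and the cost bound.

\emph{Covering.} Consider a walk in $W$ with no bad subwalk, at this or any
deeper level. Before its first visit to $I$ it lies in $W\setminus I$, and from
that visit on it stays in $O$. In Case~1, this second part lies in $O\cap O'$ up
to its last visit to $I'$, and in $O\setminus I'$ afterwards. By induction the
walk is covered. In particular, so is every single vertex.

By~\eqref{eq:bad}, the bad walks of all the splits used have total weight
$Z^{O(1)}/\kappa$. Cut an arbitrary walk greedily into maximal covered pieces.
If $\mathcal U^q$ does not cover it, there are more than $q$ pieces. Each of the
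first $q$, extended by the next vertex, then contains a bad subwalk, and these
subwalks share no step. Thus the walk is a concatenation of $q$ bad walks and
$q+1$ arbitrary ones. All such walks weigh at most
$Z^{q+1}(Z^{O(1)}/\kappa)^q$, which is at most $\kappa^{-q/2}$ for $C_0$ large.
\end{proof}

\subsection{Relative accuracy for tame matrices.}
We now process the coordinates from large to small. By property (b), each
cluster matters only during a short range of scales.

\begin{proposition}\label{prop:tame}
If $A$ is $Z$-tame and $\vec b\ge0$, then a vector $\vec x$ with
$(1-1/Z)G\vec b\le\vec x\le G\vec b$ can be computed in $|V|\plog Z$ operations.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:schedule} with $\gamma=1$ and $\kappa=Z^{C_0}$. Since
$h\log\kappa=O(\log^3Z)$, Theorem~\ref{thm:ajss} answers all ball queries within
the stated time. There are $p\le2Z$ clusters. Put $\vec x^\ast=G\vec b$ and
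\[
  \mu=\frac{\kappa^{-h}}{4pZ},\qquad \zeta=Z^{-C},\qquad
  K=1+\Bigl\lceil\log_2\frac{Z}{\zeta\mu}\Bigr\rceil=O(\log^3Z),
\]
where the constant $C$ is so large that $2pK\zeta Z\le1/Z$.

\emph{The algorithm.} Start from $(0,\vec b)$ and work in rounds until
$\vec r=0$. The \emph{level} $\theta$ of a round is the value of
$\|\vec r\|_\infty$ at its start. In a round, go through the clusters in order.
Skip $U$ if $\vec r<\theta/(4pZ)$ on $U$. Otherwise relax $U$ approximately,
using a vector $\vec y$ with
\begin{equation}\label{eq:inexact}
  0\le\vec y\le G_U\,\vec r|_U\le\vec y+\zeta\mu\theta\one .
\end{equation}
Once a cluster has been relaxed $K$ times, its vertices \emph{retire}: any
residual which later appears on them is erased at once. Such a cluster is
skipped from then on. Every round relaxes some cluster, so the algorithm stops
after at most $pK$ relaxations.

Approximation and erasure only lower the state. Hence neither $G\vec r$ nor
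$\vec x+G\vec r$ ever increases, and during a round of level $\theta$
\begin{equation}\label{eq:during}
  \vec r\le G\vec r\le Z\theta\one,\qquad \vec x+G\vec r\le\vec x^\ast .
\end{equation}

\emph{The level halves in each round.} Let $R_j$ be the action of the exact
relaxation of $U_j$ on residuals. The residual after the turn of $U_j$ satisfies
$\vec r_j\le R_j\vec r_{j-1}+\vec e_j$, where $\vec e_j=\vec r_{j-1}|_{U_j}$ if
$U_j$ is skipped and $\vec e_j=0$ otherwise. We have
$R_p\cdots R_{j+1}\vec e_j\le G\vec e_j\le\frac{\theta}{4p}\one$. By
Lemmas~\ref{lem:sweep} and~\ref{lem:schedule}(c),
$R_p\cdots R_1\vec r_0\le\kappa^{-1/2}\theta\one\le\frac\theta4\one$. Therefore
$\vec r_p\le\frac\theta2\one$.

\emph{Accuracy.} Suppose that $U$ is relaxed at level $\theta$. Some $v\in U$
has $r(v)\ge\theta/(4pZ)$, so \eqref{eq:during} and property (b) give
\begin{equation}\label{eq:floor}
  x^\ast(u)\ge G(u,v)\,r(v)\ge\mu\theta\qquad\text{for all }u\in U.
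\end{equation}
The error $\vec e$ in~\eqref{eq:inexact} is thus at most $\zeta\vec x^\ast$. It
lowers $\vec x+G\vec r$ by at most
$\vec e+GA\vec e=G\vec e\le\zeta G\vec x^\ast$.

Next, let $u$ have retired through a cluster first relaxed at level $\theta_0$.
The current level is at most $2^{1-K}\theta_0$. By \eqref{eq:during}
and~\eqref{eq:floor}, a residual erased at $u$ is at most
$Z2^{1-K}\theta_0\le\zeta\mu\theta_0\le\zeta x^\ast(u)$. So the erasures
following one relaxation also lose at most $\zeta G\vec x^\ast$.
By~\eqref{eq:square}, $G\vec x^\ast\le Z\vec x^\ast$. The total loss is at most
$2pK\zeta Z\vec x^\ast\le\vec x^\ast/Z$, and $\vec r=0$ at the end.

\emph{Cost.} To obtain~\eqref{eq:inexact}, solve with additive error
$\zeta\mu\theta/2$, subtract this amount and replace negative entries by zero.
As $\vec r\le Z\theta\one$, Theorem~\ref{thm:ajss} does this in $|U|\plog Z$
operations. The relaxation changes $O(|U|)$ residuals.

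Skipped clusters are never inspected. We keep the residuals in a heap and the
pending cluster indices in a priority queue. When a vertex is at or above the
threshold, at the start of a round or after an update, we enqueue the next
cluster containing it, found by bisection. Each vertex extracted at the start of
a round lies in a cluster relaxed during that round, so all this work is charged
to relaxations. Every cluster is relaxed at most $K$ times, and (a) completes
the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}.}
Fix $Z=\Lambda^C$ with a large constant $C$. Relative errors are invariant under
conjugation by a positive diagonal matrix. By Proposition~\ref{prop:tame}, it is
therefore enough to find such a conjugate of $A$ which is $Z$-tame.

We find one for $e^{-t}A$, for decreasing $t$. At $t=2\Lambda$ the row sums are
at most $1/2$, so no conjugation is needed. Given a $Z$-tame conjugate $P$ of
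$e^{-t}A$, we pass to $t-\delta$, where $\delta=\min\{t,(t+1/\Lambda)/3\}$. This
reaches $t=0$ in $O(\log\Lambda)$ steps. For one step put
\[
  Q=e^{\delta}P,\qquad S=e^{2\delta}P,
\]
and write $G^P\le G^Q\le G^S$ for the corresponding inverses. The spectral
radius of $S$ is at most $e^{-1/(3\Lambda)}$, so $G^S(v,v)\le4\Lambda$
by~\eqref{eq:green}.

A \emph{potential} for $W\subseteq V$ is a vector $\vec\pi$ with
$\vec\pi\le G^Q_W\one\le2\vec\pi$. By~\eqref{eq:green},
\[
  G^Q_W(u,v)\,\pi(v)/\pi(u)\le2G^Q_W(v,v)\le8\Lambda .
\]
Conjugation by $\vec\pi$ thus makes $Q_W$ a $Z$-tame matrix, and
Proposition~\ref{prop:tame} then solves systems in $I-Q_W$. Our task is to find
a potential for $V$.

Say that $W$ has \emph{height} $\Delta$ if $G^S(u,v)\le e^\Delta$ for all
$u,v\in W$. Every walk is a simple path with a closed walk inserted at each
vertex, and the row sums of $S$ are at most $e^{2\delta}Z$. Hence
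$G^S(u,v)\le m(4\Lambda e^{2\delta}Z)^m$, and $V$ has height $\Lambda^{O(1)}$.

Let $h$ be given by Lemma~\ref{lem:schedule} for $Z$ and $\gamma=1/\log\Lambda$,
and put $\Delta_0=4hC_0\log Z$. We compute a potential for a set $W$ of height
$\Delta$ recursively. If $\Delta\le\Delta_0$, then $Q_W$ is already
$m^2e^{\Delta_0}$-tame. Proposition~\ref{prop:tame} gives a potential in
$|W|\plog\Lambda$ operations.

Otherwise, apply Lemma~\ref{lem:schedule} to $P_W$ with
$\kappa=e^{\Delta/(4h)}\ge Z^{C_0}$. Answer the ball queries by
Proposition~\ref{prop:tame}, whose cost does not depend on $\kappa$. If $u$ and
$v$ share a cluster, then $G^S(v,u)\ge G^P_W(v,u)\ge e^{-\Delta/4}$, and
\eqref{eq:green} yields
\[
  G^S(u,v)\le\frac{G^S(u,u)\,G^S(v,v)}{G^S(v,u)}
  \le16\Lambda^2e^{\Delta/4}\le e^{\Delta/2}.
\]
So every cluster has height $\Delta/2$, and we compute its potential by one
recursive call.

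Now take $q=16h$. Starting from $(0,\one)$, relax the clusters of $\mathcal U^q$
in order, with respect to the matrix $Q_W$. The $Q$-weight of a walk is the
geometric mean of its $P$-weight and its $S$-weight. By the Cauchy--Schwarz
inequality and property (c), the uncovered walks in $W$ have total $Q$-weight at
most
\[
  \bigl(\kappa^{-q/2}\cdot m^2e^{\Delta}\bigr)^{1/2}=me^{-\Delta/2}\le1/4 .
\]
Since $G^Q_W\one\ge\one$, Lemma~\ref{lem:sweep} shows that exact relaxations
would give at least $\frac34G^Q_W\one$. We perform them by
Proposition~\ref{prop:tame}, using the potentials of the clusters. Each then
returns a state between $1-1/Z$ and $1$ times its exact result. There are at
most $2qm\le Z/4$ relaxations, so the final vector lies between
$\frac9{16}G^Q_W\one$ and $G^Q_W\one$. It is a potential.

Apart from the recursive calls, the work on $W$ is $|W|\plog\Lambda$. The
recursion has depth $O(\log\Lambda)$. By property (a), the sets at any depth
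have total size $(1+\gamma)^{O(\log\Lambda)}m=O(m)$. \qed

\section{Oracles and tuning: proofs and algorithms}

\subsection{Stability of regular points.}
Fix a $T$-regular point $(\vec\xi,s)$. Put $\vec y=\vec Y(\vec\xi,s)$ and
$\vec\Psi(\vec x)=e^s\vec\Phi(\vec x,e^{\vec\xi})$, and let $J(\vec x)$ be the
Jacobian of $\vec\Psi$. It has at most two nonzero entries in each row and
column. The vector $J(\vec y)^\ell\vec y$ counts trees with a marked node at
depth $\ell$. Hence $\vec d=\sum_\ell J(\vec y)^\ell\vec y$ has coordinates
$y_i\E_i|\tau|$, and
\begin{equation}\label{eq:cone}
  \vec y\le\vec d\le T\vec y,\qquad
  J(\vec y)\vec d=\vec d-\vec y\le(1-1/T)\vec d .
\end{equation}
In particular, the spectral radius of $J(\vec y)$ is at most $1-1/T$.

\begin{lemma}\label{lem:local}
For a small absolute constant $c_0>0$, the following hold.
\begin{enumerate}
\item[(i)] $|\log y_i|\le T^{O(1)}$ for all $i$.
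\item[(ii)] If $\|\log\vec x-\log\vec y\|_\infty\le\theta\le1/(4T^2)$, then the
  entries of $J(\vec x)$ and $J(\vec y)$ agree up to a factor $1+O(T^2\theta)$.
\item[(iii)] If each coordinate of $(\vec\xi,s)$ moves by at most
  $\theta\le c_0T^{-5}$, then each $\log Y_i$ changes by at most $8T^2\theta$,
  and the mean size stays at most $3T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Markov's inequality, trees with at most $2T$ nodes carry at least half of
$y_i$. Each contributes a term between $e^{-T^{O(1)}}$ and $e^{T^{O(1)}}$. A
tree is determined by its shape and its choices at unions, so a class has at
most $8^\ell$ trees with $\ell$ nodes.

(ii) Only exponentials and logarithms need an argument. The mean number of
children of a node is at most $T$. For $\exp(Y_j)$ this says $y_j\le T$, so
$|x_j-y_j|\le2T\theta$. For a logarithm put $v=1/(1-y_j)$. The mean number of
children is $(v-1)/\log v\ge\sqrt v$, so $v\le T^2$ and
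$|x_j-y_j|\le2T^2\theta(1-y_j)$. The claim follows for the derivatives $e^{x_j}$
and $1/(1-x_j)$.

(iii) Put $\lambda=8T\theta$ and $\vec u=\vec y+\lambda\vec d\le2\vec y$. By
monotonicity of $J$, (ii) and~\eqref{eq:cone},
\[
  \vec\Psi(\vec u)\le\vec y+\lambda J(\vec u)\vec d
  \le\vec u-\lambda\vec y+O(T^4\lambda^2)\vec y
  \le\vec u-\lambda\vec y/2\le(1-2T\theta)\vec u .
\]
The move multiplies each $\Psi_i$ by at most $e^{2T\theta}$. By
Proposition~\ref{prop:basic}, the new values satisfy
$\vec y'\le\vec u\le(1+8T^2\theta)\vec y$. The same holds for the opposite move,
so convexity gives the lower bound on $\log\vec y'$. By (ii), the new Jacobian
$J'$ at $\vec y'$ satisfies
$J'\vec d\le\vec d-\vec y+O(T^5\theta)\vec y\le\vec d-\vec y/2$. Therefore
$\sum_\ell(J')^\ell\vec y\le2\vec d$, which gives
$\sum_\ell(J')^\ell\vec y'\le3T\vec y'$.
\end{proof}

\subsection{Proofs of the theorems.}

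\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
For $0\le\vec x\le\vec y$ put $G_{\vec x}=(I-J(\vec x))^{-1}$. We have
$J(\vec x)\le J(\vec y)$, and the entries of $J(\vec y)$ are at most
$e^{T^{O(1)}}$ by \eqref{eq:cone} and Lemma~\ref{lem:local}(i). So
Theorem~\ref{thm:linear} applies $G_{\vec x}$ or its transpose to a nonnegative
vector, with relative error $\zeta=(\varepsilon/T)^C$, in $L\plog(T/\varepsilon)$
operations. Here $C$ is a large constant.

The Newton iterate
$\vec x^+=\vec x+G_{\vec x}\vec\Psi(\vec x)-G_{\vec x}\vec x$ satisfies
\[
  \vec y-\vec x^+=G_{\vec x}\bigl(\vec\Psi(\vec y)-\vec\Psi(\vec x)
  -J(\vec x)(\vec y-\vec x)\bigr).
\]
The power series $\vec\Psi$ has nonnegative coefficients, so its derivative
along the segment from $\vec x$ to $\vec y$ is nondecreasing and convex. The
bracket thus lies between $0$ and $\frac12(J(\vec y)-J(\vec x))(\vec y-\vec x)$.
If $\vec y-\vec x\le\lambda\vec d$, then $J(\vec y)\vec d\le\vec d$ gives the
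halving estimate of~\cite{EKL10,ESY12}:
\[
  0\le\vec y-\vec x^+\le\tfrac\lambda2\,G_{\vec x}(I-J(\vec x))\vec d
  =\tfrac\lambda2\,\vec d .
\]

Both $G_{\vec x}\vec\Psi(\vec x)$ and $G_{\vec x}\vec x$ are at most $\vec d$.
We approximate the first from below and the second from above, and replace
negative entries of the new iterate by zero. The result $\vec x'$ satisfies
$0\le\vec x'\le\vec y$ and $\vec y-\vec x'\le(\lambda/2+3\zeta)\vec d$. Start
from $\vec x=0$ and $\lambda=1$. After $\lceil\log_2(1/\zeta)\rceil$ steps,
$(1-7\zeta T)\vec y\le\vec x\le\vec y$.

By Lemma~\ref{lem:local}(ii), we then have $J(\vec x)\ge(1-\theta)J(\vec y)$
with $\theta=O(T^3\zeta)$. Using \eqref{eq:green} and~\eqref{eq:square},
\[
  0\le G_{\vec y}-G_{\vec x}=G_{\vec y}(J(\vec y)-J(\vec x))G_{\vec x}
  \le\theta G_{\vec y}^2\le\theta LT\,G_{\vec y}.
\]
A tree of class $i$ has on average $G_{\vec y}(i,l)\,y_l/y_i\le T$ nodes of
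class $l$. One further system therefore gives all the numbers $\E_i|\tau|$. One
transposed system gives the $j$-th row of $G_{\vec y}$, and summing over the
monomial classes gives $\E_j\vec N$.
\end{proof}

For the optimisation we use the following cutting-plane method.

\begin{theorem}[\cite{LSW15,JLSW20}]\label{thm:cut}
Let a convex set $\mathcal K\subseteq[-R,R]^k$ contain a ball of radius $\eta$.
Given a separation oracle for $\mathcal K$, a randomised algorithm finds a point
of $\mathcal K$, with constant probability, using $O(k\log(2kR/\eta))$ queries
and $k^3\plog(2kR/\eta)$ further operations.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:programme}]
Write $f(\vec\xi)=\alpha\log Y_1(\vec\xi)-\vec\nu^\top\vec\xi$. Since
$\vec\xi^0$ is $\Lambda$-regular, every class has a tree with at most $\Lambda$
nodes, and \eqref{eq:lower} holds. By Lemma~\ref{lem:local} we may enlarge $M$
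by a factor $\Lambda^{O(1)}$ so that $\log Y_i(\vec\xi^0+\vec v,r_0)\le M$
whenever $\|\vec v\|_\infty\le r_0:=c_0\Lambda^{-5}$. The feasible points in the
statement then form a nonempty compact set. Let $(\vec\xi',\vec c')$ be a best
one, with value $f^\ast$.

\emph{A target cube.} Put $\theta=(\varepsilon/M)^C$ and $\eta=\theta r_0$, and
let
\[
  \mathcal K=\{(1-\theta)\vec\xi'+\theta(\vec\xi^0+\vec v):
  \|\vec v\|_\infty\le r_0\}\subseteq[-\Lambda-1,\Lambda+1]^k .
\]
This cube contains a ball of radius $\eta$. For $\vec\zeta\in\mathcal K$,
convexity gives $\log Y_i(\vec\zeta,\eta)\le(1-\theta)c'_i+\theta M$. Also
$|c'_1|\le M^{O(1)}$ by~\eqref{eq:lower}. For a large constant $C$, therefore,
\begin{equation}\label{eq:cube}
  \log Y_i(\vec\zeta,\eta)\le M,\qquad f(\vec\zeta)\le f^\ast+\varepsilon/4
  \qquad(\vec\zeta\in\mathcal K).
\end{equation}

\emph{A regularity test.} Fix $T=(M/\varepsilon)^{O(1)}$ with
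$T\eta/4\ge M+2\Lambda^3+1$, and put $r=c_0T^{-5}$ and $s_0=-4\Lambda^2$. Let
$\|\vec\xi\|_\infty\le\Lambda+1$ and $s_0\le s\le0$. Run the algorithm of
Theorem~\ref{thm:oracle} at $(\vec\xi,s+r)$ with parameter $3T$ and error $r/4$.
Abort it if it exceeds its time bound or attempts an undefined operation. We say
that $s$ \emph{passes} if the output $\vec x$ is positive and
\[
  e^{s+r/2}\vec\Phi(\vec x,e^{\vec\xi})\le\vec x,\qquad
  \max_i\log x_i\le T^{O(1)},
\]
where the last bound is that of Lemma~\ref{lem:local}(i) for $3T$-regular
points.

If the mean size at $(\vec\xi,s)$ is at most $T$, then $s$ passes. Indeed,
$(\vec\xi,s+r)$ is then $3T$-regular by Lemma~\ref{lem:local}(iii), so
$e^{s+r/2}\vec\Phi(\vec x,e^{\vec\xi})\le e^{-r/2}\vec Y(\vec\xi,s+r)\le\vec x$.
Conversely, if $s$ passes, then $\vec Y(\vec\xi,s+r/2)\le\vec x$. By
\eqref{eq:slope} and~\eqref{eq:lower}, the point $(\vec\xi,s)$ is then
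$T^{O(1)}$-regular, and Theorem~\ref{thm:oracle} may be used there.

The value $s_0$ passes. Indeed,
$e^{s_0+1}\vec\Phi(\frac12\one,e^{\vec\xi})\le\frac12\one$, so by
\eqref{eq:slope} and~\eqref{eq:lower} the mean size at $s_0$ is at most
$6\Lambda^3\le T$.

\emph{Answering a query $\vec\xi$.} If $\|\vec\xi\|_\infty>\Lambda+1$, return a
violated side of the box. Otherwise test $s=0$.

If $0$ passes, we \emph{accept} $\vec\xi$. Compute $f(\vec\xi)$ within
$\varepsilon/4$, and $\nabla f(\vec\xi)=\alpha\E_1\vec N-\vec\nu$ within
$\varepsilon/(20\Lambda)$ in the $\ell_1$-norm. Return the computed gradient as
the cut. Call an accepted query \emph{good} if
$f(\vec\xi)\le f^\ast+\varepsilon/2$. If it is not good, then \eqref{eq:cube}
gives $(\vec\zeta-\vec\xi)^\top\nabla f(\vec\xi)<-\varepsilon/4$ on
$\mathcal K$. The computed gradient then separates $\vec\xi$ strictly from
$\mathcal K$.

If $0$ fails, bisection on $[s_0,0]$ finds a passing $s$ and a failing $s'$ with
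$0<s'-s\le r$. The mean size at $s'$ exceeds $T$, so by
Lemma~\ref{lem:local}(iii) the mean size at $s$ exceeds $T/3$. Use
Theorem~\ref{thm:oracle} at $(\vec\xi,s)$ to find an $i$ with
$\E_i|\tau|\ge T/4\ge\Lambda$. For $\vec\zeta\in\mathcal K$, the inequalities
\eqref{eq:jensen}, \eqref{eq:lower} and~\eqref{eq:cube} give
\[
  (\vec\zeta-\vec\xi)^\top\E_i\vec N
  \le M+\Lambda|s|+2\Lambda^3-\tfrac T4(\eta+|s|)\le-1 .
\]
We return an approximation of $\E_i\vec N$ within $1/(4\Lambda)$ in the
$\ell_1$-norm. It also separates $\vec\xi$ strictly from $\mathcal K$.

\emph{Conclusion.} Each query costs $L\plog(M/\varepsilon)$ operations. Run the
algorithm of Theorem~\ref{thm:cut} with these answers, up to its time bound, and
submit its output as a last query. Until a good query occurs, all answers are
those of a valid separation oracle for $\mathcal K$. A query in $\mathcal K$
cannot be separated from $\mathcal K$, so it is good. Hence a good query occurs
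with constant probability. Repeat $O(\log(M/\varepsilon))$ times and return the
accepted query with the least computed value of $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eta=\varepsilon\Lambda^{-C}$ with a large constant $C$. Apply
Theorem~\ref{thm:programme} with $\alpha=1$, precision $\eta^4$, and
$M=\Lambda^{O(1)}$ bounding $\log\vec Y(\vec\xi^\ast)$, as
Lemma~\ref{lem:local}(i) allows. Let $\vec\xi$ be the result. Let $\mathbb P$
and $\mathbb P^\ast$ be the distributions of class $1$ at $\vec\xi$ and
$\vec\xi^\ast$, with expectations $\E$ and $\E^\ast$. As
$\E^\ast\vec N=\vec\nu$, their relative entropy is
\[
  \E^\ast\log\frac{\mathbb P^\ast(\tau)}{\mathbb P(\tau)}
  =f(\vec\xi)-f(\vec\xi^\ast)\le\eta^4 .
\]
By Pinsker's inequality, their total variation distance is at most $\eta^2$.

Rare large trees could still distort the expectations, so we return
$\vec z=e^{\vec\xi-\eta\one}$. With $n=\|\vec N\|_1$, the distribution at
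$\vec z$ is $\mathbb P$ reweighted by $e^{-\eta n}$, and its mean is
$\E[\vec Ne^{-\eta n}]/\E[e^{-\eta n}]$. For $r=c_0\Lambda^{-5}$,
Lemma~\ref{lem:local}(iii) gives
$\E^\ast e^{rn}=Y_1(\vec\xi^\ast+r\one)/Y_1(\vec\xi^\ast)\le2$, whence
$\E^\ast n^2=O(\Lambda^{10})$. Since $ne^{-\eta n}\le1/\eta$,
\[
  \bigl\|\E[\vec Ne^{-\eta n}]-\vec\nu\bigr\|_1\le2\eta+\eta\,\E^\ast n^2,
  \qquad
  0\le1-\E[e^{-\eta n}]\le\eta^2+\eta\Lambda .
\]
For $C$ large, the mean is thus within $\varepsilon$ of $\vec\nu$. The
reweighting moves $\mathbb P$ by at most $1-\E[e^{-\eta n}]$ in total variation,
which proves the claim on distributions.

Finally, $\vec\xi$ is $(\Lambda/\varepsilon)^{O(1)}$-regular and $\vec Y$ is
monotone. By Lemma~\ref{lem:local},
$\log Y_i(\vec\xi-\eta\one,r')\le(\Lambda/\varepsilon)^{O(1)}$ for some
$r'=(\varepsilon/\Lambda)^{O(1)}$. By \eqref{eq:slope} and~\eqref{eq:lower}, the
vector $\vec\xi-\eta\one$ is $(\Lambda/\varepsilon)^{O(1)}$-regular too, and
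Theorem~\ref{thm:oracle} supplies the values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cf}]
Put $\vec\xi^0=-4\Lambda\one$. By (A),
$Y_i(\vec\xi^0,1)\le\sum_{\ell\ge1}8^\ell e^{\ell-4\ell+4\Lambda}\le e^{4\Lambda}$.
By (B), \eqref{eq:slope} and~\eqref{eq:lower}, the vector $\vec\xi^0$ is
$\Lambda^{O(1)}$-regular.

Let $f(\vec\xi)=\log Y_1(\vec\xi)-\vec\nu^\top\vec\xi$, a lower semicontinuous
convex function. We have $f(\vec\xi^0)\le\Lambda^{O(1)}$. Also $f\ge0$, because
$\log Y_1(\vec\xi)\ge\vec\xi^\top\vec N(\tau)$ for every tree $\tau$ of class
$1$. Take $R=\Lambda^C/\varepsilon$ with $C$ large, and let $\vec\xi^\circ$
minimise $f$ on $[-R,R]^k$. The function $f$ is finite at an interior point of
this box. So $\log Y_1$ has a subgradient $\vec\nu'$ at $\vec\xi^\circ$ for
which $\vec\nu-\vec\nu'$ is an outer normal of the box, that is,
$(\vec\nu-\vec\nu')^\top\vec\xi^\circ=R\|\vec\nu-\vec\nu'\|_1$. Then
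\[
  f(\vec\xi^0)\ge f(\vec\xi^\circ)
  +(\vec\nu'-\vec\nu)^\top(\vec\xi^0-\vec\xi^\circ)
  \ge(R-4\Lambda)\|\vec\nu-\vec\nu'\|_1 ,
\]
and so $\|\vec\nu-\vec\nu'\|_1\le\varepsilon/2$.

We have $\log Y_1(\vec\xi^\circ)\le f(\vec\xi^0)+R\Lambda$. Substituting all
trees of class $i$ into the tree given by (B) shows that
$\log Y_i(\vec\xi^\circ)\le\log Y_1(\vec\xi^\circ)+R\Lambda^2$. We may therefore
apply Theorem~\ref{thm:programme} with $R$ in place of $\Lambda$ and with
$M=R^{O(1)}$. It returns $\vec\xi$ with $\|\vec\xi\|_\infty\le R+1$ and
$f(\vec\xi)\le f(\vec\xi^\circ)+\varepsilon/2$.

For the target $\vec\nu'$, the vector $\vec\xi^\circ$ is a global minimiser. The
value at $\vec\xi$ exceeds the minimum by
\[
  f(\vec\xi)-f(\vec\xi^\circ)+(\vec\nu-\vec\nu')^\top(\vec\xi-\vec\xi^\circ)
  \le\varepsilon/2+\|\vec\nu-\vec\nu'\|_1\le\varepsilon .\qedhere
\]
\end{proof}

\end{document}
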